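\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Chains of resonances and KAM reducibility]
{Chains of Resonances and the Exact Arithmetic Condition for KAM Reducibility in Adapted Fourier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
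\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nt}[1]{\|#1\|_{\T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We determine the frequencies for which the KAM theorem of Wang and You holds in the Fourier algebra of a subadditive length $\ell$. The answer is given by an exponent $\chi_\ell(\alpha)$, which compares the small divisors met along a self-avoiding sequence of Fourier modes with the $\ell$-length of that sequence. For every length, with no growth assumption, we prove almost reducibility near constants with a loss of width controlled by a universal multiple of $\chi_\ell(\alpha)$. We also prove reducibility at rational and Diophantine rotation numbers and $1/2$-H\"older continuity of the Lyapunov exponent. These conclusions cannot all hold at any width below $\chi_\ell(\alpha)$. Hence the theorem holds at all widths if and only if $\chi_\ell(\alpha)=0$. As an application, small Weierstrass potentials have purely absolutely continuous spectrum for every algebraic irrational frequency, such as the golden mean, and for all frequencies outside a set of Hausdorff dimension less than one.
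\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A KAM iteration for a quasiperiodic cocycle pays for small divisors with Fourier decay. For analytic cocycles over Diophantine rotations this leads to Eliasson's almost reducibility theorem, and to absolutely continuous spectrum for small potentials \cite{Eli}. The Diophantine condition has since been relaxed to conditions of Brjuno--R\"ussmann type, in analytic and ultradifferentiable classes \cite{CM,BCL,CC}. For one analytic frequency, other methods reach all subexponential small divisors \cite{Avi08}, and almost reducibility alone holds for every frequency \cite{Avi10,HY}.

Wang and You \cite{WY} recently measured Fourier decay by a subadditive length $\ell$ on $\Z$ which need not be monotone. Their theory covers nowhere differentiable cocycles, for which the analytic methods are not available. It has two hypotheses: a bound on the growth of the balls of $\ell$, and a matching Diophantine condition. We remove the first and replace the second by a condition that is necessary and sufficient.

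Throughout, $\alpha\in\R$ is irrational, $\T=\R/\Z$, and $\nt{\cdot}$ is the distance to $\Z$. For real $V\in C^0(\T)$ we consider
\[
[H_{x,\alpha,V}u]_n=u_{n+1}+u_{n-1}+V(x+n\alpha)u_n,\qquad
S_E^V=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.
\]
The spectrum, which does not depend on $x$, is denoted by $\Sigma_{\alpha,V}$. We write $L(\alpha,\bA)$ and $\varrho(\alpha,\bA)$ for the Lyapunov exponent and the fibered rotation number of a cocycle $(\alpha,\bA)$, and $R_\phi$ for the rotation by the angle $2\pi\phi$.

A \emph{conjugacy} is a continuous map $B:\R\to\SL(2,\R)$ with $B(x+1)=\pm B(x)$. It has degree $d$ if it is homotopic among such maps to $x\mapsto R_{dx/2}$. We put
\[
\bA^B(x)=B(x+\alpha)^{-1}\bA(x)B(x),\qquad B^\sharp(x)=e^{\pi\ii dx}B(x).
\]
Both functions are one-periodic.

\subsection{Fourier lengths and chains of resonances}

A \emph{Fourier length} is an even subadditive function $\ell:\Z\to[0,\infty)$ which vanishes exactly at $0$. For $\sigma\ge0$, the algebra $\cA_\sigma=\cA_\sigma^\ell$ consists of the scalar or matrix functions on $\T$ with
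\[
\|f\|_\sigma=\sum_{n\in\Z}\|\widehat f(n)\|e^{\sigma\ell(n)}<\infty.
\]
Matrices carry the operator norm. For a conjugacy we set $\|B\|_\sigma=\|B^\sharp\|_\sigma$, and we write $B\in\cA_\sigma$ when this is finite. This is equivalent to membership in the algebra on $2\T$ used in \cite{WY}.

A cocycle is \emph{reducible in $\cA_\sigma$} if $\bA^B$ is constant for some $B\in\cA_\sigma$. It is \emph{almost reducible in $\cA_\sigma$} if $\|\bA^{B_j}-A_j\|_\sigma\to0$ for some $B_j\in\cA_\sigma$ and some bounded sequence $A_j\in\SL(2,\R)$.

Let $Q_\ell(N)=\#\{n:\ell(n)\le N\}$. The main theorem of \cite{WY} assumes that, for some $0<\rho<1$,
\begin{equation}\label{eq:WY}
Q_\ell(N)\le Ce^{cN^\rho},\qquad \nt{n\alpha}\ge\gamma e^{-\tau\ell(n)^\rho}\quad(n\ne0).
\end{equation}
This condition looks at one small divisor at a time. Ours looks at the small divisors which can be visited in succession.

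\begin{definition}[Chain exponent]\label{def:chi}
An \emph{$s$-chain} is a sequence of distinct integers $n_0=0,n_1,\dots,n_M$, with $M\ge1$, such that $\nt{n_k\alpha}\le e^{-s}$ for all $k$. The \emph{chain exponent} of $\alpha$ is
\[
\chi_\ell(\alpha)=\lim_{s\to\infty}\ \sup_{s\text{-chains}}\ 
\frac{\sum_{k=1}^M\log\nt{n_k\alpha}^{-1}}{\sum_{k=1}^M\ell(n_k-n_{k-1})}\in[0,\infty].
\]
\end{definition}

The supremum is nonincreasing in $s$, so the limit exists. Condition \eqref{eq:WY} implies $\chi_\ell(\alpha)=0$, and so does the weaker Brjuno condition relative to $\ell$; see Proposition~\ref{prop:brjuno}.

The principal example in \cite{WY} is the Weierstrass function, with its $b$-adic length:
\begin{gather*}
W_{a,b}(x)=\sum_{m\ge0}a^m\cos(2\pi b^mx),\\
\ell_b(n)=\min\Big\{\sum_{m\ge0}(m+1)|k_m|:\ n=\sum_{m\ge0}k_mb^m,\ k_m\in\Z\Big\}.
\end{gather*}
Here $b\ge2$ is an integer and $0<a<1$. The function $W_{a,b}$ is nowhere differentiable when $ab>1$. Since $\ell_b(b^m)\le m+1$, it lies in $\cA_\sigma^{\ell_b}$ for $\sigma<\log(1/a)$. We abbreviate $\chi_{\ell_b}$ to $\chi_b$.

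\subsection{Main results}

\begin{theorem}[KAM reducibility under the chain condition]\label{thm:kam}
There is an absolute constant $C_0$ with the following property. Let $\ell$ be any Fourier length, let $0<\sigma_*<\sigma_0$, and suppose that
\[
\chi_\ell(\alpha)<\delta\coloneqq(\sigma_0-\sigma_*)/C_0.
\]
For every $\Lambda\ge1$ there are $\varepsilon_0,C>0$ such that the following holds for $\bA=Ae^F$, whenever $A\in\SL(2,\R)$, $\|A\|\le\Lambda$, and $F:\T\to\mathrm{sl}(2,\R)$ satisfies $\|F\|_{\sigma_0}<\varepsilon_0$.
\begin{enumerate}
\item The cocycle $(\alpha,\bA)$ is almost reducible in $\cA_{\sigma_*}$.
\item It is reducible in $\cA_{\sigma_*}$ if $\varrho=\varrho(\alpha,\bA)$ satisfies
\[
2\varrho\in\alpha\Z+\Z\qquad\text{or}\qquad\inf_{n\in\Z}e^{\delta\ell(n)}\nt{2\varrho-n\alpha}>0.
\]
\item If it is not uniformly hyperbolic, then $L(\alpha,\bA)=0$ and
\[
L(\alpha,\widetilde\bA)\le C\|\widetilde\bA-\bA\|_{C^0}^{1/2}\qquad\text{for all }\widetilde\bA\in C^0(\T,\SL(2,\C)).
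\]
\end{enumerate}
\end{theorem}

The converse holds for every length and every frequency.

\begin{theorem}[Necessity of the chain condition]\label{thm:nec}
Let $0<\sigma<\chi_\ell(\alpha)$. There is a real $V\in\cA_\sigma$ such that, for every $\lambda>0$ and $E_0=\max\Sigma_{\alpha,\lambda V}$,
\begin{equation}\label{eq:fail}
\lim_{t\downarrow0}t^{-1/2}L(\alpha,S_{E_0+t}^{\lambda V})=\infty,
\end{equation}
and no conjugacy reduces $(\alpha,S_{E_0}^{\lambda V})$ to a constant.
\end{theorem}

The cocycle $S_{E_0}^{\lambda V}$ has rotation number $0$ and is not uniformly hyperbolic. It tends to the constant $S_2^0$ in $\cA_\sigma$ as $\lambda\to0$. So it violates both (2) and (3), and we obtain the following.

\begin{corollary}[The exact arithmetic class]\label{cor:exact}
The conclusions of Theorem~\ref{thm:kam} hold for all widths $0<\sigma_*<\sigma_0$ if and only if $\chi_\ell(\alpha)=0$. They hold for some pair of widths if and only if $\chi_\ell(\alpha)<\infty$. Both equivalences remain true if only \textup{(2)}, or only \textup{(3)}, is retained.
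\end{corollary}

\begin{theorem}[Spectral consequences]\label{thm:spec}
Let $\sigma_0>C_0\chi_\ell(\alpha)$. There is $\varepsilon_*>0$ such that the following holds for real $V$ with $\|V\|_{\sigma_0}<\varepsilon_*$.
\begin{enumerate}
\item For every $E\in\Sigma_{\alpha,V}$, the cocycle $(\alpha,S_E^V)$ is almost reducible in a positive width and has zero Lyapunov exponent.
\item The integrated density of states is $1/2$-H\"older continuous.
\item For every $x\in\T$, the spectrum of $H_{x,\alpha,V}$ is purely absolutely continuous, and $(\alpha,S_E^V)$ is conjugate to an elliptic constant for spectrally almost every $E$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Weierstrass potentials]\label{cor:W}
Let $b\ge2$ and $0<a<1$.
\begin{enumerate}
\item If $C_0\chi_b(\alpha)<\log(1/a)$, the conclusions of Theorem~\ref{thm:spec} hold for $V=\lambda W_{a,b}$ and all small $|\lambda|$.
\item This condition holds for every algebraic irrational $\alpha$. The set of $\alpha$ for which it fails has Hausdorff dimension less than one.
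\item If $2\chi_b(\alpha)>\log(1/a)$, the conclusions of Theorem~\ref{thm:nec} hold with $V=W_{a,b}$.
\end{enumerate}
\end{corollary}

Part (3) applies to $\alpha=\sum_{k\ge0}b^{-2^k}$ whenever $ab>1$, because the one-step chains $0,b^{2^k}$ give $\chi_b(\alpha)\ge\log b$. This number has bounded partial quotients \cite{Sha}, as does the golden mean. For the Weierstrass potential the two frequencies therefore fall on opposite sides.

\subsection{Significance of the results}

Theorem~\ref{thm:kam} contains the almost reducibility and Lyapunov exponent statements of \cite[Theorem 1.1]{WY}, apart from the classical regularity at uniformly hyperbolic cocycles. It also contains the reducibility criteria in terms of $\varrho$ proved there. Corollary~\ref{cor:exact} shows that the class of frequencies cannot be enlarged further, for any length. A footnote in \cite{WY} raises the possibility of replacing \eqref{eq:WY} by subexponential bounds on the balls and the divisors. Proposition~\ref{prop:example} shows that such bounds do not suffice.

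For the Weierstrass potential, \eqref{eq:WY} requires $\nt{b^m\alpha}\ge\gamma e^{-\tau\sqrt{m+1}}$. As far as we know, this has not been established for any algebraic number. The chain condition can instead be verified by the Subspace Theorem, in the spirit of \cite{AB}. Other uses of Fourier structure in KAM theory include P\"oschel's spatial structures \cite{Pos} and the lacunary perturbations of torus flows of Tong and Li \cite{TL}.

In the usual iteration each step gives up some width, and summability of these losses is a Brjuno condition. Here each step gives up all of the width and then recovers it. The Fourier coefficients of the new conjugacy almost solve a linear equation built from the original cocycle, which still has its full width. Moving from each coefficient to a larger one produces a path without repetitions, and the chain condition bounds the loss along it. For necessity we use positivity at the top of the spectrum, where the contribution of a single chain cannot be cancelled.

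Several ingredients are borrowed. The rotation which removes a resonance is due to Moser--P\"oschel \cite{MP} and Eliasson \cite{Eli}, and the elimination lemma to Hou--You \cite{HY}. Building conjugacies from truncated solutions of a dual equation, and the rescaling which gives the exponent $1/2$, come from Avila--Jitomirskaya \cite{AJ}. Section~\ref{sec:spec} follows Avila \cite{Avi08}, as does \cite{WY}. The path expansion in Section~\ref{sec:nec} is Feenberg's \cite{Fee}. For the failure of H\"older continuity for the almost Mathieu operator at Liouville frequencies, see \cite{ALSZ}.

\section{The chain exponent}\label{sec:chi}

We first collect the estimates used in the iteration. We then bound $\chi_\ell$ in three situations.

\subsection{Basic estimates}

By subadditivity, $\|fg\|_\sigma\le\|f\|_\sigma\|g\|_\sigma$. Also $\|f\|_{C^0}\le\|f\|_0$, and $\|f\|_0\le e^{-\sigma N}\|f\|_\sigma$ if $f$ has no modes with $\ell(n)\le N$. H\"older's inequality gives
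\begin{equation}\label{eq:interp}
\|f\|_\sigma\le\|f\|_0^{1-\sigma/\sigma'}\|f\|_{\sigma'}^{\sigma/\sigma'},\qquad0\le\sigma\le\sigma'.
\end{equation}
The adjugate is a linear isometry on $2\times2$ matrices. Hence a conjugacy of degree $d$ satisfies
\begin{equation}\label{eq:inverse}
(B^\sharp)^{-1}=e^{-2\pi\ii dx}\operatorname{adj}B^\sharp,\qquad
\|(B^\sharp)^{-1}\|_\sigma\le e^{\sigma\ell(d)}\|B\|_\sigma.
\end{equation}
Degrees add under products, so $(BB')^\sharp=B^\sharp (B')^\sharp$.

\begin{lemma}\label{lem:chain}
If $\chi_\ell(\alpha)<\delta$, there is $s_*>0$ with the following properties.
\begin{enumerate}
\item $\nt{n\alpha}\ge e^{-s_*-\delta\ell(n)}$ for all $n\ne0$.
\item Let $\phi\in\R$, and let $c_1,\dots,c_q$ be distinct integers with $\nt{c_k\alpha-\phi}\le\frac12e^{-s_*}$. If this distance is smallest at $k=k_0$, then
\[
\sum_{k\ne k_0}\log\nt{c_k\alpha-\phi}^{-1}\le2\delta\sum_{k=2}^q\ell(c_k-c_{k-1}).
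\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s_*$ so that the ratio in Definition~\ref{def:chi} is at most $\delta$ for all $s_*$-chains. Chains with one step give (1).

For (2), put $n_k=c_k-c_{k_0}$. Then $\nt{n_k\alpha}\le2\nt{c_k\alpha-\phi}\le e^{-s_*}$. Since $\nt{n_k\alpha}\le\frac12$, we also have
\[
\log\nt{c_k\alpha-\phi}^{-1}\le2\log\nt{n_k\alpha}^{-1}\qquad(k\ne k_0).
\]
Now use the two $s_*$-chains obtained by reading the $n_k$ forwards and backwards from $k_0$.
\end{proof}

Upper bounds for $\chi_\ell$ rest on a counting argument that goes back to Siegel and Brjuno. Given an $s$-chain and $t\ge s$, let $\nu(t)$ be the number of $k\ge1$ with $\nt{n_k\alpha}\le e^{-t}$. Then
\begin{equation}\label{eq:layer}
\sum_{k=1}^M\log\nt{n_k\alpha}^{-1}=s\nu(s)+\int_s^\infty\nu(t)\dd t.
\end{equation}
These vertices, together with $n_0$, delimit $\nu(t)$ pieces of the chain with no step in common. We call them \emph{$t$-pieces}. The sum $n$ of the steps of a $t$-piece satisfies $n\ne0$ and $\nt{n\alpha}\le2e^{-t}$.

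\subsection{The adapted Brjuno class}

Let $\Psi(N)$ be the supremum of $1$ and of the numbers $\nt{n\alpha}^{-1}$ with $0<\ell(n)\le N$.

\begin{proposition}\label{prop:brjuno}
If $\int_1^\infty N^{-2}\log\Psi(N)\dd N<\infty$, then $\chi_\ell(\alpha)=0$. This is the case under \eqref{eq:WY}. It is also the case for almost every $\alpha$ if $\int_1^\infty N^{-2}\log Q_\ell(N)\dd N<\infty$.
\end{proposition}

\begin{proof}
Consider an $s$-chain of total length $T$. If a $t$-piece has length $l$, then $\log(2\Psi(N))\ge t$ for all $N\ge l$. Applying this to the shortest $t$-piece gives
\[
\nu(t)\le T\int_{\{\log(2\Psi)\ge t\}}N^{-2}\dd N.
\]
By Fubini's theorem, \eqref{eq:layer} is at most $T\int_{\{\log(2\Psi)\ge s\}}N^{-2}\log(2\Psi(N))\dd N$. This integral tends to $0$ as $s\to\infty$.

For the last assertion, the Borel--Cantelli lemma shows that almost every $\alpha$ satisfies $\Psi(N)\le N^2Q_\ell(N)$ for all large integers $N$.
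\end{proof}

\subsection{The \texorpdfstring{$b$}{b}-adic model}

We use the following form of the Subspace Theorem of Schmidt and Schlickewei \cite{Sch}; see also \cite[Chapter 7]{BG}. Let $k\ge2$, let $\mathcal P$ be a finite set of primes, and let $\epsilon>0$. Let $f_1,\dots,f_k$ be linearly independent linear forms in $k$ variables with real algebraic coefficients. Then the nonzero $y\in\Z^k$ with
\begin{equation}\label{eq:subspace}
\prod_{i=1}^k\Big(|f_i(y)|\prod_{v\in\mathcal P}|y_i|_v\Big)\le\|y\|_\infty^{-\epsilon}
\end{equation}
lie in finitely many proper rational subspaces.

\begin{proposition}\label{prop:badic}
Every algebraic irrational $\alpha$ satisfies $\chi_b(\alpha)=0$. For each $\eta>0$, the set $\{\alpha:\chi_b(\alpha)\ge\eta\}$ has Hausdorff dimension less than one.
\end{proposition}

\begin{proof}
For an integer $J\ge1$, let $\mathcal E_J$ be the set of $\alpha$ for which, for arbitrarily large $t$, the inequality $\nt{n\alpha}\le2e^{-t}$ has a solution of the form
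\begin{equation}\label{eq:sparse}
\begin{gathered}
n=x_0+x_1+\dots+x_J\ne0,\qquad x_0\in\Z,\quad|x_0|\le e^{t/2},\\
x_1,\dots,x_J\in\{0\}\cup\{\pm b^m:0\le m\le Jt\}.
\end{gathered}
\end{equation}
The proposition follows from three claims.

\emph{If $\alpha\notin\mathcal E_J$, then $\chi_b(\alpha)\le(1+4\log b)/J$.}
Take an $s$-chain with $s$ large, and write each step optimally as a sum of terms $\pm b^m$. The length of the chain is the sum of $m+1$ over all terms. Every $t$-piece contains a term with $m>Jt$, or more than $J$ terms with $b^m>e^{t/4}$, or more than $e^{t/4}$ terms. Otherwise its sum would have the form \eqref{eq:sparse}. Hence
\[
\nu(t)\le\sum_{\text{terms}}\Big(\mathbf 1_{t<m/J}+\frac1J\mathbf 1_{t<4m\log b}+e^{-t/4}\Big).
\]
So each term contributes at most $(1+4\log b)m/J+(s+4)e^{-s/4}$ to \eqref{eq:layer}. This proves the claim.

\emph{The set $\mathcal E_J$ has dimension less than one.}
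For $t$ in an interval $[T-1,T]$ there are $e^{T/2+o(T)}$ integers of the form \eqref{eq:sparse}, and they satisfy $|n|\le e^{CT}$ with $C=C(b,J)$. Each $n$ confines $\alpha\bmod1$ to $|n|$ arcs of length $O(e^{-T}/|n|)$. The sum of the $\theta$-th powers of all these lengths is at most $\exp(T/2+C(1-\theta)T-\theta T+o(T))$. This is summable over integers $T$ when $\theta<1$ is close to $1$.

\emph{The set $\mathcal E_J$ contains no algebraic irrational.}
Suppose that it contains one, $\alpha$. Take solutions along a sequence $t\to\infty$, and let $p$ be the integer nearest to $n\alpha$. Let $U$ be a rational subspace of least dimension which contains $(x_0,\dots,x_J,p)$ for infinitely many terms of the sequence. Discard the other terms.

Choose coordinates $y_1,\dots,y_k$ on $U$ by taking a maximal family of the $x_i$ which is independent on $U$, and adding $p$ if necessary. The form $\alpha(x_0+\dots+x_J)-p$ does not vanish on $U$, because $n\neq0$. So it can replace one of the $y_i$ to give independent forms $f_1,\dots,f_k$. If $p$ is a coordinate, we replace $p$.

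Let $\mathcal P$ be the set of primes dividing $b$. In \eqref{eq:subspace} the replaced coordinate contributes at most $2e^{-t}$. Among the others, $x_0$ contributes at most $e^{t/2}$, and each $x_i$ with $i\ge1$ at most $1$. Since $\|y\|_\infty\le e^{Ct}$, inequality \eqref{eq:subspace} holds with a fixed $\epsilon>0$ for large $t$. If $k\ge2$, this contradicts the minimality of $U$. If $k=1$, then $n\alpha-p$ is a fixed nonzero multiple of the nonzero integer $y_1$, and it cannot tend to $0$.
\end{proof}

\subsection{Subexponential divisors do not suffice}

\begin{proposition}\label{prop:example}
There are $\ell$ and $\alpha$ such that $\log Q_\ell(N)=O(\log^2N)$ and $\log\nt{n\alpha}^{-1}=o(\ell(n))$ as $|n|\to\infty$, but $\chi_\ell(\alpha)=\infty$.
\end{proposition}

\begin{proof}
Put $M_j=(j+1)^2$, $l_0=1$ and $l_{j+1}=(M_j+1)l_j$. Then $M_j\cdots M_{i-1}\ge cl_i/l_j$ for $j<i$, where $c$ denotes a positive absolute constant. Let $\alpha$ have partial quotients $a_{j+1}=M_j+\lceil e^{l_j/(j+1)}\rceil$. Its denominators satisfy $\log q_{j+1}\sim l_j/j$. Put $g_j=q_{j+1}-M_jq_j>0$ for $j\ge0$, and $g_{-1}=l_{-1}=1$. Define
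\[
\ell(n)=\min\Big\{\sum_{j\ge-1}|c_j|l_j:\ n=\sum_{j\ge-1}c_jg_j,\ c_j\in\Z\Big\}.
\]
Only $O(\log N)$ generators cost at most $N$, which gives the bound on $Q_\ell$.

Let $l_{i-1}\le\ell(n)<l_i$ with $i$ large, and take an optimal representation. It gives $n=\sum_{j=0}^ik_jq_j$, where $k_j=c_{j-1}-M_jc_j$, $c_i=0$ and $|k_j|\le l_i^2$. In particular $|n|\le q_{i+1}/2$. If $q_i\nmid n$, then $\nt{n\alpha}\ge1/(2q_i)$, and $\log q_i=O(\ell(n)/i)$.

Suppose that $q_i\mid n$, and put $j_0=\lceil i^{1/4}\rceil$. For $j_0\le j\le i$ we have $|\sum_{m<j}k_mq_m|\le il_i^2q_{j-1}<q_j$. Descending induction shows that all these sums vanish. Thus $k_j=0$ for $j_0\le j<i$, and $c_{i-1}\ne0$. It follows that
\[
\ell(n)\ge|c_{j_0-1}|\,l_{j_0-1}\ge M_{j_0}\cdots M_{i-1}\,l_{j_0-1}\ge cl_i/\sqrt i.
\]
Since $\nt{n\alpha}\ge1/(2q_{i+1})$, we get $\log\nt{n\alpha}^{-1}=O(\ell(n)/\sqrt i)$.

It remains to find the chains. There is an increasing path from $0$ to $q_i$ of length at most $l_i$: follow the path for $q_{i-1}$ a total of $M_{i-1}$ times, then add $g_{i-1}$. For fixed large $j_1$, this path visits all the numbers $\sum_{j=j_1}^{i-1}k_jq_j$ with $0\le k_j<M_j$. At least $cl_i/l_j$ of them have their lowest nonzero digit at $j$, and these satisfy
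\[
\nt{n\alpha}\le2M_j/q_{j+1}\le e^{-l_j/(2j)}.
\]
In increasing order the numbers form an $s$-chain with $s=l_{j_1}/(2j_1)$. Its ratio is at least $c\sum_{j=j_1}^{i-1}1/j$, which tends to infinity with $i$.
\end{proof}

\section{One KAM step}\label{sec:step}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:kam}. Replacing $\ell$ by $\sigma_0\ell$, we take $\sigma_0=1$. We fix
\[
K=10^5,\qquad C_0=K^{12},\qquad\sigma_1=1-K^5\delta,\qquad\overline N(s)=\frac{s}{K^6\delta}.
\]
Then $\sigma_*=1-K^{12}\delta$, so $\delta<K^{-12}$ and $\overline N(s)\ge K^6s$.

The letter $C$ denotes constants depending only on $\Lambda$. We take $s_0$ large in terms of $\Lambda$ and of the number $s_*$ from Lemma~\ref{lem:chain}, and we put $\varepsilon_0=e^{-s_0}$. For $s\ge s_0$, Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:sd}
\nt{n\alpha}\ge e^{-s/K}\quad\text{if }0<\ell(n)\le K^4\overline N(s),\qquad Q_\ell(\overline N(s))\le e^{s/K}.
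\end{equation}
The second bound follows from the first by the pigeonhole principle. We write $\varrho=\varrho(\alpha,\bA)$.

\subsection{Linear estimates and the rotation number}

\begin{lemma}\label{lem:linear}
Let $A',A''\in\SL(2,\R)$ have norms at most $3\Lambda$, and let $s\ge s_0$.
\begin{enumerate}
\item If $B$ is a conjugacy of degree $d$, then
\[
\nt{\varrho(A')-\varrho+d\alpha/2}\le C\|\bA^B-A'\|_{C^0}^{1/2}.
\]
\item Suppose that $\nt{\theta\pm\varrho(A')\pm\varrho(A'')}\ge\frac12e^{-s/100}$ for all four choices of signs. Then the map $X\mapsto A''X-e^{2\pi\ii\theta}XA'$ on complex $2\times2$ matrices has an inverse of norm at most $e^{s/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is standard; compare \cite{Had}. One has $\varrho(\alpha,\bA^B)=\varrho-d\alpha/2$. If $\epsilon=\|\bA^B-A'\|_{C^0}$ is small, the lifted circle maps of $\bA^B(x)$ lie between those of $R_{\pm C\epsilon}A'$. The function $t\mapsto\varrho(R_tA')$ is continuous. Its image under $\cos2\pi(\cdot)$ is Lipschitz, being half the trace truncated to $[-1,1]$. So the function is $1/2$-H\"older, and (1) follows.

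(2) The eigenvalues of the map are $\lambda''-e^{2\pi\ii\theta}\lambda'$, where $\lambda'$ and $\lambda''$ are eigenvalues of $A'$ and $A''$. These have arguments $\pm2\pi\varrho(A')$ and $\pm2\pi\varrho(A'')$, and moduli at least $1/(3\Lambda)$. So the determinant of the map has modulus at least $e^{-s/25}/C$. Apply Cramer's rule.
\end{proof}

For a constant $A'$ put $L_{A'}Y=(A')^{-1}Y(\cdot+\alpha)A'-Y$. The next lemma is a version of the elimination lemma of \cite{HY}.

\begin{lemma}\label{lem:elim}
Let $\|A'\|\le2\Lambda$ and $s\ge s_0$. Let $\Pi$ be a projection of norm at most $C$ on the $\mathrm{sl}(2,\R)$-valued functions in $\cA_{1/2}$. Suppose that $L_{A'}$ maps the range of $\Pi$ onto itself, with an inverse of norm at most $e^{s/10}$. If $\|F'\|_{1/2}\le e^{-9s/10}$, there are $\mathrm{sl}(2,\R)$-valued $Y$ and $G$ with
\[
e^{-Y(\cdot+\alpha)}A'e^{F'}e^Y=A'e^G,\qquad\Pi G=0,\qquad\|Y\|_{1/2},\ \|G\|_{1/2}\le e^{-3s/4}.
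\]
\end{lemma}

\begin{proof}
Expanding the exponentials and the logarithm, we write the left side as $A'\exp(F'-L_{A'}Y+\mathcal Q(Y))$. On the ball $\|Y\|_{1/2}\le e^{-3s/4}$, the remainder $\mathcal Q$ is bounded by $Ce^{-3s/2}$ and has Lipschitz constant at most $Ce^{-3s/4}$. So $Y\mapsto L_{A'}^{-1}\Pi(F'+\mathcal Q(Y))$ is a contraction of this ball. At its fixed point, $G=(1-\Pi)(F'+\mathcal Q(Y))$.
\end{proof}

\subsection{The normal form}

A \emph{stage} consists of a scale $s_i$, a conjugacy $B_i$ of degree $d_i$, a constant $A_i$ and a function $F_i$ such that
\begin{equation}\label{eq:stage}
\begin{gathered}
\bA^{B_i}=A_ie^{F_i},\qquad\|F_i\|_{1/2}\le e^{-s_i},\qquad\|A_i\|\le2\Lambda,\\
\|B_i\|_{1/2}\le e^{s_i},\qquad\ell(d_i)\le s_i.
\end{gathered}
\end{equation}
Stage $0$ is given by $B_0=\Id$, $A_0=A$ and $F_0=F$. For the rest of this section, suppose that stages $0,\dots,j$ are given, with $Ks_{i-1}\le s_i\le K^4s_{i-1}$. Write $s=s_j$.

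Step $j$ is \emph{resonant} if there is $n_*$ with
\[
0<\ell(n_*)\le K^3s,\qquad\nt{2\varrho-(d_j+n_*)\alpha}<e^{-s/100}.
\]
In that case put $d=d_j+n_*$ and $h=K^3s$. Otherwise put $d=d_j$ and $h=s$. In both cases $\ell(d)\le2h$.

We call a radius $N$ \emph{free} if $K^3h\le N\le\overline N(s)$ and
\begin{equation}\label{eq:free}
\nt{2\varrho-(d+n)\alpha}\ge e^{-s/100}\qquad\text{whenever }0<\ell(n)\le N.
\end{equation}
At a non-resonant step, $K^3h$ is free by definition. At a resonant step, every $N\in[K^3h,\overline N(s)]$ is free by \eqref{eq:sd}.

\begin{lemma}\label{lem:nf}
Let $N$ be free. There are a conjugacy $B'$ of degree $d$ and a constant $A'\in\SL(2,\R)$ such that $\|B'\|_{1/2}\le e^{2h}$ and
\begin{equation}\label{eq:nf}
\|\bA^{B'}-A'\|_0\le e^{-N/2},\qquad\|A'\|\le3\Lambda.
\end{equation}
Moreover:
\begin{enumerate}
\item At a non-resonant step, $B'=B_je^Y$ with $\|Y\|_{1/2}\le e^{-3s/4}$, and $\|A'-A_j\|\le e^{-s/2}$.
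\item At a resonant step, $\|B'\|_{C^0}\le Ce^{s/(2K)}\|B_j\|_{C^0}$, and $A'$ is within $e^{-s/200}$ of $\Id$ or $-\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varrho_j=\varrho(A_j)$. By Lemma~\ref{lem:linear}(1), $\nt{2\varrho_j-2\varrho+d_j\alpha}\le Ce^{-s/2}$.

(1) Let $\Pi$ keep the modes with $0<\ell(n)\le N$. Its range is finite-dimensional and invariant under $L_{A_j}$. By \eqref{eq:sd}, \eqref{eq:free} and Lemma~\ref{lem:linear}(2) with $\theta=n\alpha$, we may apply Lemma~\ref{lem:elim} to $A_je^{F_j}$. The function $G-\widehat G(0)$ has only modes with $\ell(n)>N$, so its norm in $\cA_0$ is at most $e^{-3s/4-N/2}$. Take $B'=B_je^Y$ and $A'=A_je^{\widehat G(0)}$.

(2) Here $\nt{2\varrho_j-n_*\alpha}\le2e^{-s/100}$. By \eqref{eq:sd},
\begin{equation}\label{eq:other}
\nt{2\varrho_j-n\alpha}\ge\tfrac12e^{-s/K}\qquad\text{if }\ell(n)\le N\text{ and }n\ne n_*.
\end{equation}
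The case $n=0$ shows that $A_j=PR_{\varrho_j}P^{-1}$ with $P\in\SL(2,\R)$. Since
\[
A_j=\cos(2\pi\varrho_j)\Id+\sin(2\pi\varrho_j)PR_{1/4}P^{-1},\qquad\|PR_{1/4}P^{-1}\|=\|P\|^2,
\]
it also gives $\|P\|^2\le Ce^{s/K}$.

Write an $\mathrm{sl}(2,\R)$-valued function as
\[
uR_{1/4}+\begin{pmatrix}\operatorname{Re}y&\operatorname{Im}y\\\operatorname{Im}y&-\operatorname{Re}y\end{pmatrix},
\]
with $u$ real and $y$ complex. The map $X\mapsto R_\phi^{-1}XR_\phi$ fixes $u$ and multiplies $y$ by $e^{-4\pi\ii\phi}$. So $L_{R_{\varrho_j}}$ multiplies $\widehat u(n)$ by $e^{2\pi\ii n\alpha}-1$, and $\widehat y(n)$ by $e^{2\pi\ii(n\alpha-2\varrho_j)}-1$.

Let $\Pi$ keep all $\widehat u(n)$ and $\widehat y(n)$ with $\ell(n)\le N$, except $\widehat u(0)$ and $\widehat y(n_*)$. By \eqref{eq:sd} and \eqref{eq:other}, Lemma~\ref{lem:elim} applies to $R_{\varrho_j}e^{P^{-1}F_jP}$. It gives $G=G_0+G_1$, where $G_0$ consists of the two exceptional coefficients and $\|G_1\|_0\le e^{-3s/4-N/2}$. If $Z(x)=R_{n_*x/2}$, then $Z^{-1}G_0Z$ is constant. Take
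\[
B'=B_jPe^YZ,\qquad A'=R_{\varrho_j-n_*\alpha/2}\,e^{Z^{-1}G_0Z}.
\]
Then $\bA^{B'}=R_{\varrho_j-n_*\alpha/2}\,e^{Z^{-1}GZ}$. The function $Z^\sharp$ has only the modes $0$ and $n_*$, with coefficients of norm $1$. All the estimates follow.
\end{proof}

\subsection{Decay of the conjugacy}

The error in \eqref{eq:nf} is controlled only at width $0$. The next proposition is the main point of the proof. It shows that the coefficients of $B'$ decay at almost the rate of the original cocycle, whatever the number of earlier steps.

\begin{proposition}\label{prop:decay}
Let $N$ be free and put $S=N/K$. Let $B'$ be any conjugacy of degree $d$ with $\|B'\|_{1/4}\le e^{2h}$ which satisfies \eqref{eq:nf} for some $A'\in\SL(2,\R)$. Then $W=(B')^\sharp$ satisfies
\[
\|\widehat W(n)\|\le e^{144h-\sigma_1\ell(n)}\qquad\text{whenever }\ell(n)\le S.
\]
\end{proposition}

\begin{proof}
Put $w(n)=\|\widehat W(n)\|$ and
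\[
\cL U=\bA U-e^{-\pi\ii d\alpha}U(\cdot+\alpha)A'.
\]
Then $\cL W=e^{-\pi\ii d\alpha}W(\cdot+\alpha)(\bA^{B'}-A')$, so $\|\cL W\|_0\le e^{-4S}$. Note that $S\ge K^2h$.

\emph{Step 1: regular sites.} Let $\Phi=\{0,\ d\alpha,\ 2\varrho,\ d\alpha-2\varrho\}$ and
\[
\tau(m)=\max_{\phi\in\Phi}\log\nt{m\alpha-\phi}^{-1}\in(0,\infty].
\]
Put $r_0=0$, and $r_i=10s_i$ for $1\le i\le j$. Call $n$ \emph{$i$-regular} if $\tau(m)\le s_i/100$ for all $m$ with $\ell(m-n)\le2r_i$.

If $U=B_i^\sharp X$, then \eqref{eq:stage} gives
\begin{multline}\label{eq:conjL}
A_iX-e^{\pi\ii(d_i-d)\alpha}X(\cdot+\alpha)A'\\
=e^{\pi\ii d_i\alpha}B_i^\sharp(\cdot+\alpha)^{-1}\cL U-A_i(e^{F_i}-\Id)X.
\end{multline}
On the $m$-th coefficient, the left side is the map of Lemma~\ref{lem:linear}(2) with $\theta=m\alpha+(d_i-d)\alpha/2$. By Lemma~\ref{lem:linear}(1), the four numbers $\theta\pm\varrho(A_i)\pm\varrho(A')$ are, modulo $1$, within $Ce^{-s_i/2}$ of
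\[
m\alpha,\qquad m\alpha-(d\alpha-2\varrho),\qquad(m+d_i)\alpha-d\alpha,\qquad(m+d_i)\alpha-2\varrho.
\]
Also $\ell(d_i)\le r_i$. So if $n$ is $i$-regular and $\ell(m-n)\le r_i$, then $\|\widehat X(m)\|$ is at most $e^{s_i/20}$ times the norm of the $m$-th coefficient of the right side of \eqref{eq:conjL}.

\emph{Step 2: a regular site leads to a larger coefficient.} We claim that if $n$ is $i$-regular and $w(n)\ge e^{-2S}$, then some $m$ satisfies
\begin{equation}\label{eq:jump}
w(m)>w(n)\max\{2,\ e^{\ell(m-n)-r_i}\}.
\end{equation}
Suppose that there is no such $m$. If $i=0$, take $U=X=W$ in Step 1 and use $\|F\|_1\le e^{-s_0}$. This gives
\[
w(n)\le e^{s_0/20}\big(e^{-4S}+Ce^{-s_0}w(n)\big)<w(n),
\]
a contradiction.

Let $i\ge1$. Let $U$ be the part of $W/w(n)$ with modes in the ball $\Omega=\{m:\ell(m-n)\le r_i\}$. Its coefficients have norm at most $2$. The discarded coefficients have norm at most $2e^{\ell(m-n)-r_i}$. Since $\|\bA\|_1\le C$,
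\[
\|\widehat{\cL U}(m)\|\le
\begin{cases}
e^{-2S}+Ce^{\ell(m-n)-r_i},&m\in\Omega,\\
C,&m\notin\Omega.
\end{cases}
\]
Introduce the norm $|X|_*=\sup_m\|\widehat X(m)\|e^{-\ell(m-n)/2}$, which satisfies $|fX|_*\le\|f\|_{1/2}|X|_*$. The last bound gives $|\cL U|_*\le Ce^{-5s_i}$.

Put $X=(B_i^\sharp)^{-1}U$. By \eqref{eq:inverse}, $\|(B_i^\sharp)^{-1}\|_{1/2}\le e^{2s_i}$, so all coefficients of $X$ have norm at most $2e^{2s_i}$. We use this bound outside $\Omega$, and Step 1 inside $\Omega$, to get
\[
|X|_*\le2e^{-3s_i}+Ce^{s_i/20}\big(e^{-3s_i}+e^{-s_i}|X|_*\big).
\]
Hence $|X|_*\le e^{-2s_i}$. But then $1=\|\widehat U(n)\|\le|U|_*\le e^{s_i}|X|_*<1$. This proves the claim.

\emph{Step 3: the increasing path ends near $0$.} The proposition is trivial at sites with $w(n)<e^{-2S}$. So start from $n_0$ with $w(n_0)\ge e^{-2S}$. If $n_k$ is $i$-regular for some $i\le j$, let $i(k)$ be the least such $i$, and choose $n_{k+1}$ by \eqref{eq:jump}. The value of $w$ at least doubles each time, and $w\le e^{2h}$. So the process stops, at a site $n_p$ which is not $j$-regular.

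From $e^{-2S}\le w(n_p)\le e^{2h-\ell(n_p)/4}$ we get $\ell(n_p)\le9S$. There is $m$ with $\ell(m-n_p)\le20s$ and $\tau(m)>s/100$. Both $\ell(m)$ and $\ell(m-d)$ are at most $10S\le N$. By \eqref{eq:sd} and \eqref{eq:free}, this forces $m\in\{0,d\}$. Therefore
\begin{equation}\label{eq:end}
\ell(n_p)\le22h.
\end{equation}

\emph{Step 4: the loss along the path.} Put
\[
\omega(c)=\min\{10s,\ 1000K^4\tau(c)\}.
\]
Let $k<p$ and $i=i(k)\ge1$. Then $n_k$ is not $(i-1)$-regular. So there is a \emph{center} $c_k$ with $\ell(c_k-n_k)\le2r_{i-1}$ and $\tau(c_k)>s_{i-1}/100$. Since $Ks_{i-1}\le s_i\le K^4s_{i-1}$,
\[
\ell(c_k-n_k)\le r_{i(k)}\le\omega(c_k).
\]

Different sites may have the same center, so we modify the path. Follow $n_0,n_1,\dots$ in order. On reaching a site $n_k$ which has a center, let $k'\ge k$ be the last index with $c_{k'}=c_k$. Go from $n_k$ to $c_k$, then to $n_{k'}$, then to $n_{k'+1}$, and continue from there. The centers used in this way are distinct. Let $\mathcal C$ be the set of them, and let $T$ be the length of the new path.

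Every increment of $\log w$ along the old path is positive, so the increments which were skipped can be added back. By \eqref{eq:jump},
\[
T\le\log\frac{w(n_p)}{w(n_0)}+3\sum_{c\in\mathcal C}\omega(c).
\]
Divide $\mathcal C$ into four classes, according to an element $\phi\in\Phi$ that attains $\tau(c)$. Lemma~\ref{lem:chain}(2) applies to each class in the order of the path, because $\tau(c)>s_0/100$. For the one omitted center of each class we use $\omega(c)\le10s$. This gives
\[
\sum_{c\in\mathcal C}\omega(c)\le40s+8000K^4\delta T.
\]
Since $K\ge24000$, we obtain $\sigma_1T\le\log(w(n_p)/w(n_0))+120h$. Finally $w(n_p)\le e^{2h}$, and $T\ge\ell(n_0)-22h$ by \eqref{eq:end}. These three inequalities give the required bound at $n_0$.
\end{proof}

\subsection{The one-step conjugation}

\begin{theorem}\label{thm:step}
Let $N$ be free, put $S=N/K$, and let $B',A'$ be given by Lemma~\ref{lem:nf}. Let $\sigma\ge0$ satisfy $(\sigma_1-\sigma)S\ge K^2h/4$. There is a conjugacy $B_+$ of degree $d$ with $\bA^{B_+}=A'e^{F_+}$ and
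\[
\|F_+\|_\sigma\le e^{-Kh},\qquad\|B_+\|_\sigma\le e^{148h},\qquad\|B_+^\sharp-(B')^\sharp\|_0\le e^{-S/3}.
\]
\end{theorem}

\begin{proof}
Let $W_S$ be the part of $W=(B')^\sharp$ with modes $\ell(n)\le S$. Proposition~\ref{prop:decay} and \eqref{eq:sd} give $\|W_S\|_{\sigma_1}\le e^{145h}$. Also $\|W-W_S\|_0\le e^{2h-S/2}$. To make the truncation real, put
\[
\widetilde W=\tfrac12\big(W_S+e^{2\pi\ii dx}\,\overline{W_S}\big),\qquad\widetilde B=e^{-\pi\ii dx}\widetilde W.
\]
Then $\widetilde B$ is real. Since $W=e^{2\pi\ii dx}\overline W$ and $\ell(d)\le2h$,
\[
\|\widetilde W\|_{\sigma_1}\le e^{147h},\qquad\|\widetilde W-W\|_0\le e^{2h-S/2}.
\]

Let $D=\det\widetilde B$, and let $f$ be either of the one-periodic functions
\[
D-1,\qquad\operatorname{adj}\widetilde B(\cdot+\alpha)\,\bA\,\widetilde B-A'.
\]
The bound on $\widetilde W$ gives $\|f\|_{\sigma_1}\le e^{300h}$. Comparison with $B'$, together with \eqref{eq:nf}, gives $\|f\|_0\le e^{300h-S/2}$. By \eqref{eq:interp},
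\[
\|f\|_\sigma\le e^{300h-(\sigma_1-\sigma)S/2}\le e^{-2Kh}.
\]
So $B_+=D^{-1/2}\widetilde B$ is a conjugacy in $\cA_\sigma$, and $\|\bA^{B_+}-A'\|_\sigma\le Ce^{-2Kh}$. The function $(B')^{-1}B_+$ is uniformly close to $\Id$, so $B_+$ has degree $d$. The three estimates follow.
\end{proof}

\section{The KAM iteration}\label{sec:iter}

\subsection{Iteration at a fixed width}

\begin{theorem}\label{thm:iter}
There is an infinite sequence of stages \eqref{eq:stage} with the following properties.
\begin{enumerate}
\item At a non-resonant step, $s_{j+1}=Ks_j$ and $d_{j+1}=d_j$.
\item At a resonant step, $s_{j+1}=K^4s_j$, $d_{j+1}\ne d_j$, and
\[
\ell(d_{j+1})\le2K^3s_j,\qquad\nt{2\varrho-d_{j+1}\alpha}<e^{-s_j/100}.
\]
Moreover, $A_{j+1}$ is within $e^{-s_j/200}$ of $\Id$ or $-\Id$.
\item For all $j$, $\|B_{j+1}\|_{C^0}\le e^{2s_j/K}$. If $\zeta_j$ is the off-diagonal entry in a unitary triangularization of $A_j$, then $\|B_j\|_{C^0}^2|\zeta_j|\le C$.
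\item If only finitely many steps are resonant, then $B_j$ converges in $\cA_{1/4}$ to a conjugacy $B$, and $\bA^B=\lim A_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:step} with $N=K^3h$ and $\sigma=1/2$. Put $s_{j+1}=Kh$, $B_{j+1}=B_+$, $A_{j+1}=A'$ and $F_{j+1}=F_+$. By Lemma~\ref{lem:nf}, each step either moves the constant by at most $e^{-s_j/2}$ or brings it close to $\pm\Id$. Hence $\|A_{j+1}\|\le2\Lambda$. This gives \eqref{eq:stage}, (1) and (2).

Interpolation between the widths $0$ and $1/2$ shows that $\|B_{j+1}^\sharp-(B')^\sharp\|_{1/4}\le e^{-Kh}$. So at a non-resonant step,
\[
\|B_{j+1}^\sharp-B_j^\sharp\|\le e^{-s_j/2}\|B_j^\sharp\|
\]
both in $\cA_{1/4}$ and in $C^0$. This proves (4).

At every step $\|B_{j+1}\|_{C^0}\le e^{s_j/K}\|B_j\|_{C^0}$, which gives the first part of (3). If no step before $j$ is resonant, then $\|B_j\|_{C^0}\le2$ and $|\zeta_j|\le2\Lambda$. Otherwise let $k<j$ be the last resonant step. Then $\|B_j\|_{C^0}\le2e^{2s_k/K}$ and $|\zeta_j|\le\min_\pm\|A_j\pm\Id\|\le2e^{-s_k/200}$. This completes (3).
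\end{proof}

\subsection{Almost reducibility and reducibility}

\begin{proof}[Proof of Theorem~\ref{thm:kam}\,\textup{(1)}]
We first show that $\overline N(s_j)$ is free for infinitely many $j$. It is free at every resonant step, so suppose that all late steps are non-resonant. Then $d_j$ is eventually constant. Suppose also that for every large $j$ some $n_j\neq0$ violates \eqref{eq:free} with $N=\overline N(s_j)$. Then
\[
\nt{(n_{j+1}-n_j)\alpha}<2e^{-s_j/100},\qquad\ell(n_{j+1}-n_j)\le2K\overline N(s_j).
\]
By \eqref{eq:sd}, $n_j$ is eventually constant. It makes step $j$ resonant as soon as $K^3s_j\ge\ell(n_j)$, which is a contradiction.

Now let $N=\overline N(s_j)$ be free. For $S=N/K$ we have
\begin{equation}\label{eq:gain}
(\sigma_1-\sigma_*)S=(K^{12}-K^5)K^{-7}s_j\ge K^5s_j/2\ge K^2h/4.
\end{equation}
So Theorem~\ref{thm:step} applies with $\sigma=\sigma_*$. It gives $B_+\in\cA_{\sigma_*}$ with $\bA^{B_+}=A'e^{F_+}$, $\|A'\|\le3\Lambda$ and $\|F_+\|_{\sigma_*}\le e^{-Ks_j}$.
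\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kam}\,\textup{(2)}]
Under either hypothesis there is $\gamma>0$ such that, for each $m$, the number $\nt{2\varrho-m\alpha}$ is either $0$ or at least $\gamma e^{-\delta\ell(m)}$. In the first case this follows from Lemma~\ref{lem:chain}(1). So for large $j$, the conditions
\[
\ell(m)\le2\overline N(s_j),\qquad\nt{2\varrho-m\alpha}<e^{-s_j/100}
\]
force $2\varrho\equiv m\alpha\pmod 1$. At most one integer $m_*$ has this property.

Every late resonant step therefore ends with $d_{j+1}=m_*$. Since the degree changes exactly at the resonant steps, there are only finitely many of them. Let $B$ be the limit in Theorem~\ref{thm:iter}(4), and let $d$ be its degree. The radius $\overline N(s_j)$ is free for all large $j$. Indeed, only $n=m_*-d$ could violate \eqref{eq:free}, and if this were nonzero it would make all late steps resonant.

For large $j$ we may thus apply Proposition~\ref{prop:decay} to $B$ itself, with $h=s_j$ and $S=S_j\coloneqq\overline N(s_j)/K$. Here $S_{j-1}=S_j/K$. By \eqref{eq:sd} and \eqref{eq:gain},
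\[
\sum_{S_{j-1}<\ell(n)\le S_j}\|\widehat{B^\sharp}(n)\|e^{\sigma_*\ell(n)}
\le e^{145s_j-(\sigma_1-\sigma_*)S_j/K}\le e^{-s_j}.
\]
Summing over $j$, and recalling that the balls of $\ell$ are finite, we get $B\in\cA_{\sigma_*}$.
\end{proof}

\subsection{Lyapunov exponent}\label{sec:LE}

\begin{proof}[Proof of Theorem~\ref{thm:kam}\,\textup{(3)}]
Choose $U_j\in\mathrm{SU}(2)$ with
\[
U_j^{-1}A_jU_j=\begin{pmatrix}\lambda_j&\zeta_j\\0&\lambda_j^{-1}\end{pmatrix},\qquad|\lambda_j|=1+\eta_j\ge1.
\]
If $\eta_j>0$, a diagonal conjugation makes the off-diagonal entry a small multiple of $\eta_j$, and leaves an error of size at most $Ce^{-s_j}/\eta_j$. If $\eta_j$ exceeded a large multiple of $e^{-s_j/2}$, the cone criterion would give uniform hyperbolicity. Hence $\eta_j\le Ce^{-s_j/2}$.

Let $0<t<e^{-s_0}$ and $\|\widetilde\bA-\bA\|_{C^0}\le t$. Choose $j$ with $e^{-s_j}\le t<e^{-s_{j-1}}$. By Theorem~\ref{thm:iter}(3), $\mu\coloneqq\|B_j\|_{C^0}t^{1/4}\le1$. Conjugating $\widetilde\bA$ by $B_jU_j\operatorname{diag}(\mu^{-1},\mu)$ gives
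\[
\begin{pmatrix}\lambda_j&\mu^2\zeta_j\\0&\lambda_j^{-1}\end{pmatrix}
+O\Big(\mu^{-2}\big(e^{-s_j}+\|B_j\|_{C^0}^2t\big)\Big).
\]
By Theorem~\ref{thm:iter}(3) again, this has norm at most $1+Ct^{1/2}$. Hence $L(\alpha,\widetilde\bA)\le Ct^{1/2}$. Taking $\widetilde\bA=\bA$ and letting $t\to0$ gives $L(\alpha,\bA)=0$. For $t\ge e^{-s_0}$, use $L(\alpha,\widetilde\bA)\le\log(C+t)$ and enlarge the constant.
\end{proof}

\section{Schr\"odinger cocycles and spectral results}\label{sec:spec}

We prove Theorem~\ref{thm:spec}. Write $\Sigma=\Sigma_{\alpha,V}$ and $L(z)=L(\alpha,S_z^V)$, and let $\cN$ be the integrated density of states. We use the following standard facts; see \cite[Section 2]{Avi08}. A real $E$ lies in $\Sigma$ exactly when $(\alpha,S_E^V)$ is not uniformly hyperbolic. The support of $\mathrm d\cN$ is $\Sigma$, and
\[
\cN(E)=1-2\varrho(\alpha,S_E^V),\qquad L(z)=\int\log|E'-z|\dd\cN(E').
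\]

Choose $\sigma_*>0$ with $\sigma_0-\sigma_*>C_0\chi_\ell(\alpha)$. We have
\[
S_E^V=\begin{pmatrix}E&-1\\1&0\end{pmatrix}\exp\begin{pmatrix}0&0\\V&0\end{pmatrix},
\]
and $\Sigma\subset[-3,3]$ for small $V$. So Sections~\ref{sec:step} and~\ref{sec:iter} apply to all $E\in\Sigma$, with $\Lambda=4$ and the same $s_0$. This proves (1). In the rest of this section, constants may depend on $\alpha$ and $V$, but not on $E$.

\subsection{Integrated density of states}

For $E\in\Sigma$ we have $L(E)=0$, so
\begin{equation}\label{eq:thouless}
2L(E+\ii\epsilon)=\int\log\Big(1+\frac{\epsilon^2}{(E-E')^2}\Big)\dd\cN(E').
\end{equation}
The left side is at most $C\epsilon^{1/2}$ by Theorem~\ref{thm:kam}(3). Hence $\cN(E+\epsilon)-\cN(E-\epsilon)\le C\epsilon^{1/2}$ for $E\in\Sigma$. Since $\cN$ is constant on the gaps, (2) follows.

We also need a lower bound, which is proved as in \cite{Avi08}.

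\begin{lemma}\label{lem:lower}
For all $E\in\Sigma$ and all small $r>0$, $\cN(E+r)-\cN(E-r)\ge r^2$.
\end{lemma}

\begin{proof}
The function $L$ is positive and harmonic in the upper half-plane. By Harnack's inequality, $L(E+\ii\epsilon)\ge\epsilon L(E+\ii)\ge\epsilon/C$ for $\epsilon\le1$. Take $\epsilon=r^{7/4}$ in \eqref{eq:thouless}. By (2), the region $|E'-E|\ge r$ contributes $O(\epsilon^2r^{-3/2})$, and the region $|E'-E|\le\epsilon^4$ contributes $O(\epsilon^2|\log\epsilon|)$. Both are $o(\epsilon)$. Elsewhere the integrand is $O(|\log r|)$. So the increment of $\cN$ is at least $r^{7/4}/(C|\log r|)$.
\end{proof}

\subsection{Absolutely continuous spectrum}

Fix $x$, and let $\mu$ be the sum of the spectral measures of $\delta_{-1}$ and $\delta_0$. We use two consequences of subordinacy theory \cite{GP,JL}, in the form given in \cite[Section 2]{Avi08}. First, $\mu$ is absolutely continuous on the set of energies at which the iterates $(S_E^V)_n$ are uniformly bounded. Second,
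\begin{equation}\label{eq:JL}
\mu(E-r,E+r)\le Cr\sup_{0\le n\le C/r}\|(S_E^V)_n\|_{C^0}^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spec}\,\textup{(3)}]
Every scale has the form $s=K^ms_0$. Let $\Sigma(s)$ be the set of $E\in\Sigma$ whose iteration has a resonant step with $s_j=s$. Take $s$ large and put $r=e^{-s/300}$.

Let $E\in\Sigma(s)$. By Theorem~\ref{thm:iter}, a conjugacy of $C^0$ norm at most $e^{2s/K}$ brings the cocycle within $2e^{-s/200}$ of $\pm\Id$. So $\|(S_E^V)_n\|_{C^0}\le Ce^{4s/K}$ for $0\le n\le e^{s/200}$. By \eqref{eq:JL},
\[
\mu(E-r,E+r)\le Cre^{8s/K}.
\]

Also $\nt{\cN(E)+d\alpha}<e^{-s/100}$ for some $d$ with $\ell(d)\le2K^3s$. By \eqref{eq:sd}, the set $\cN(\Sigma(s))$ is covered by at most $2e^{s/K}$ intervals of length $2e^{-s/100}$.

Let $E_1<E_2<\cdots$ be a maximal subset of $\Sigma(s)$ with spacings at least $r$. Lemma~\ref{lem:lower} gives $\cN(E_{k+2})-\cN(E_k)\ge r^2>2e^{-s/100}$. So there are at most $4e^{s/K}$ points $E_k$. The intervals $(E_k-r,E_k+r)$ cover $\Sigma(s)$, and their total $\mu$-measure is at most $Ce^{-s/300+9s/K}$. This is summable over the scales. By the Borel--Cantelli lemma and Theorem~\ref{thm:iter}(4), the cocycle is conjugate to a constant for $\mu$-almost every $E$.

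For $E\in\Sigma$ this constant is not hyperbolic. If its trace is $\pm2$, then $\cN(E)\in\alpha\Z+\Z$. Such energies form a countable set, because $\cN$ is at most two-to-one on $\Sigma$. None of them is an eigenvalue, because no nonzero orbit of such a constant tends to $0$. So the constant is elliptic for $\mu$-almost every $E$. At those energies the iterates are bounded, and hence $\mu$ is absolutely continuous.
\end{proof}

\section{Necessity via the top of the spectrum}\label{sec:nec}

\subsection{An inequality for walks}

The following estimate needs no smallness and no arithmetic assumption.

\begin{proposition}\label{prop:walk}
Let $V\in\cA_0$ be real, with $\widehat V(n)\ge0$ for all $n$. Put $E_0=\max\Sigma_{\alpha,V}$ and suppose that
\begin{equation}\label{eq:half}
\liminf_{t\downarrow0}t^{-1/2}L(\alpha,S_{E_0+t}^V)<\infty.
\end{equation}
Then there is $C$ with the following property. Let $m_0=0,m_1,\dots,m_p$ be integers with $p\ge1$ and $m_k\ne m_{k-1}$. Let $\cS$ be a set containing $m_0$ and $m_p$, each of whose elements occurs exactly once in this walk. Then
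\begin{equation}\label{eq:walk}
\prod_{k=1}^p\widehat V(m_k-m_{k-1})\le C^p\prod_{n\in\cS\setminus\{0\}}\nt{n\alpha}^2.
\end{equation}
\end{proposition}

\begin{proof}
Constants here depend only on $\alpha$ and $V$. Let $0<t\le1$, $E=E_0+t$ and $L=L(\alpha,S_E^V)>0$. On $L^2(\T)$ consider
\[
[\cD f](x)=(E-V(x))f(x)-f(x+\alpha)-f(x-\alpha).
\]
We have $\cD\ge t$. To see this, test the inequality $E-H_{x,\alpha,V}\ge t$ on long segments of the sequence $f(x+k\alpha)$, and integrate in $x$. In the basis $e_n=e^{2\pi\ii nx}$, the diagonal entries of $\cD$ are at most $C$, and the other entries are $-\widehat V(m-n)\le0$.

\emph{Step 1: a lower bound for the Green function.} For finite $X\subset\Z$, let $G^X$ be the inverse of the compression of $\cD$ to the modes outside $X$. Put $G=G^\emptyset$. By the Neumann series, all entries of $G^X$ are nonnegative. Let $m,m',y\notin X$, with $m\ne m'$ and $m\ne y$. Then
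\begin{align*}
G^X(m,y)&\ge C^{-1}\widehat V(m'-m)\,G^X(m',y),\\
G^X(m,y)&\ge G^X(m,m)\,\widehat V(m'-m)\,G^{X\cup\{m\}}(m',y).
\end{align*}
The first inequality keeps one term of the equation for $G^X(\cdot,y)$ at $m$. The second keeps one term of the resolvent identity for deleting $m$.

Take $y=m_p$ and follow the walk. Use the second inequality at sites of $\cS$ and the first elsewhere. The walk never returns to a deleted site. Including the last site, we collect one diagonal factor $G^X(m,m)$ for each $m\in\cS$. Since
\[
G^{X\cup\{m\}}(n,n')=G^X(n,n')-\frac{G^X(n,m)G^X(m,n')}{G^X(m,m)},
\]
these factors are the pivots of Gaussian elimination for the matrix $G_\cS=(G(n,n'))_{n,n'\in\cS}$. Therefore
\begin{equation}\label{eq:feenberg}
\frac1t\ge G(0,m_p)\ge C^{-p}\det G_\cS\prod_{k=1}^p\widehat V(m_k-m_{k-1}).
\end{equation}

\emph{Step 2: an approximate ground state.} Put $\psi=t\cD^{-1}1$, so that $\|\psi\|_{L^2}\le1$. We claim that $\psi>0$ and
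\begin{equation}\label{eq:logpsi}
\int_\T\log\psi\dd x\ge\log\frac{t}{CL^2}.
\end{equation}
The kernel $g_x$ of $(E-H_{x,\alpha,V})^{-1}$ is positive and decays exponentially, and $\psi(x)=t\sum_kg_x(0,k)$. Let $u_\pm$ be the solutions of $H_{x,\alpha,V}u=Eu$ which decay at $\pm\infty$. They can be taken positive because $E>E_0$. The ratios $v_\pm(x)=u_\pm(1)/u_\pm(0)$ are continuous and satisfy $\int\log v_\pm=\mp L$. Moreover,
\[
g_x(0,k)=\frac1{v_-(x)-v_+(x)}\prod_{j=0}^{k-1}v_+(x+j\alpha),\qquad k\ge0.
\]

We have $0<v_+<v_-\le E-V\le C$, so $v_--v_+\le C\log(v_-/v_+)$. Jensen's inequality now gives $\int\log(v_--v_+)\le\log(CL)$. Keep the terms $0\le k<q=\lceil1/L\rceil$ in the sum for $\psi$, and use the inequality of arithmetic and geometric means. This gives
\[
\int_\T\log\psi\dd x\ge\log t-\log(CL)+\log q-\frac{q-1}2L,
\]
which implies \eqref{eq:logpsi}.

\emph{Step 3: a lower bound for the determinant.} Consider the matrices
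\[
P=\big(\langle e_n,\psi e_{n'}\rangle\big)_{n,n'\in\cS},\qquad
\Gamma=\big(\langle\psi e_n,\cD(\psi e_{n'})\rangle\big)_{n,n'\in\cS}.
\]
Apply the Cauchy--Schwarz inequality to the exterior products of the vectors $\cD^{-1/2}e_n$ and of the vectors $\cD^{1/2}(\psi e_n)$. It gives
\begin{equation}\label{eq:CS}
(\det P)^2\le\det G_\cS\,\det\Gamma.
\end{equation}

Let $f_1,\dots,f_{|\cS|}$ be an orthonormal basis of the span of the $e_n$, $n\in\cS$, which diagonalizes $P$. By Jensen's inequality, the eigenvalues satisfy $\int\psi|f_k|^2\ge\exp\int|f_k|^2\log\psi$. Also $\sum_k|f_k|^2\equiv|\cS|$. With \eqref{eq:logpsi} we obtain the Szeg\H{o}-type bound
\[
\det P\ge\Big(\frac t{CL^2}\Big)^{|\cS|}.
\]
The diagonal entries of $\Gamma$ are
\[
t\int_\T\psi\dd x+2(1-\cos2\pi n\alpha)\int_\T\psi(x)\psi(x+\alpha)\dd x\le t+4\pi^2\nt{n\alpha}^2.
\]
By Hadamard's inequality, $\det\Gamma$ is at most their product.

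Insert these bounds in \eqref{eq:CS} and \eqref{eq:feenberg}. The factor $t$ coming from $n=0$ cancels the left side of \eqref{eq:feenberg}, and we get
\[
\prod_{k=1}^p\widehat V(m_k-m_{k-1})\le C^p\Big(\frac{CL^2}t\Big)^{2|\cS|}\prod_{n\in\cS\setminus\{0\}}\big(t+4\pi^2\nt{n\alpha}^2\big).
\]
Let $t\to0$ along a sequence on which $L^2/t$ is bounded, and use $|\cS|\le2p$.
\end{proof}

Condition \eqref{eq:half} holds whenever $(\alpha,S_{E_0}^V)$ is conjugate to a constant. Indeed, that constant is not hyperbolic, and the rescaling of Section~\ref{sec:LE} applies with a fixed conjugacy. So to prove both conclusions of Theorem~\ref{thm:nec}, it suffices to show that \eqref{eq:half} fails.

\subsection{General lengths}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose first that $\inf_{n\ne0}e^{\sigma\ell(n)}\nt{n\alpha}^2=0$. Choose distinct integers $q_k>0$ at which this quantity is at most $4^{-k}$. Let $\widehat V(\pm q_k)=2^{-k}e^{-\sigma\ell(q_k)}$, with all other coefficients zero. Then $V\in\cA_\sigma$. For any $\lambda>0$, the walks $0,q_k$ violate \eqref{eq:walk} for $\lambda V$ when $k$ is large.

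Otherwise $\nt{n\alpha}\ge e^{-\sigma\ell(n)/2}/C$ for $n\ne0$. The pigeonhole principle then gives $Q_\ell(N)\le Ce^{\sigma N}$. Fix $\sigma<\sigma'<\chi_\ell(\alpha)$ and let $\widehat V(n)=e^{-2\sigma'\ell(n)}$. Since $2\sigma'-\sigma>\sigma$, we have $V\in\cA_\sigma$.

Suppose that \eqref{eq:half} holds for $\lambda V$. Apply \eqref{eq:walk} to an $s$-chain, with $\cS$ the set of all its vertices. This gives
\[
2\sum_{k=1}^M\log\nt{n_k\alpha}^{-1}\le2\sigma'\sum_{k=1}^M\ell(n_k-n_{k-1})+CM.
\]
Each term on the left is at least $s$, so the term $CM$ can be absorbed as $s\to\infty$. We obtain $\chi_\ell(\alpha)\le\sigma'$, a contradiction.
\end{proof}

\subsection{Weierstrass potentials}

\begin{proof}[Proof of Corollary~\ref{cor:W}]
For (1), apply Theorem~\ref{thm:spec} with $C_0\chi_b(\alpha)<\sigma_0<\log(1/a)$. Part (2) is Proposition~\ref{prop:badic}.

For (3), let $V=\lambda W_{a,b}$ with $\lambda>0$, so that $\widehat V(\pm b^m)=\lambda a^m/2$. We assume \eqref{eq:half} and prove that $2\chi_b(\alpha)\le\log(1/a)$. Take an $s$-chain $n_0,\dots,n_M$ with vertex set $\cS$. For large $s$, any $b+1$ consecutive integers contain at most one point of $\cS$. We refine the chain to a walk with steps $\pm b^m$ which visits each point of $\cS$ only once.

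Put $l_k=\ell_b(n_k-n_{k-1})$. Among the optimal ways of writing $n_k-n_{k-1}$ as a sum of terms $\pm b^m$, choose one with the least number $\nu_k$ of terms. No exponent occurs $b$ times, since $b$ equal terms could be merged at no extra cost. So the $i$-th cheapest term costs at least $i/b$, and $\nu_k\le\sqrt{2bl_k}$.

Let $y_0=n_{k-1},\dots,y_{\nu_k}=n_k$ be the corresponding partial sums. Each block $y_i+\{0,\dots,b\}$ is a cycle under the steps $\pm1$ and $\pm b$, and it contains at most one point of $\cS$. Since $b+1\ge3$, there are offsets $o_i\in\{0,\dots,b\}$ such that neither $y_{i-1}+o_i$ nor $y_i+o_i$ lies in $\cS$. Pass from block $i-1$ to block $i$ at the offset $o_i$. Inside an intermediate block, move from $o_i$ to $o_{i+1}$ along an arc of the cycle which avoids $\cS$. In the first block start from offset $0$, and in the last block end at offset $0$.

This joins $n_{k-1}$ to $n_k$ in at most $3b\nu_k$ steps, with no intermediate point in $\cS$. The product of $\widehat V$ over these steps is at least $C^{-\nu_k}a^{l_k}$. Concatenate these walks and apply \eqref{eq:walk}. For any $\epsilon>0$ we get
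\begin{align*}
2\sum_{k=1}^M\log\nt{n_k\alpha}^{-1}&\le\sum_{k=1}^M\big(l_k\log(1/a)+C\sqrt{l_k}\big)\\
&\le\big(\log(1/a)+\epsilon\big)\sum_{k=1}^Ml_k+C_\epsilon M.
\end{align*}
Let $s\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{Limitations and a metric problem}

Theorems~\ref{thm:kam} and~\ref{thm:nec} place the critical width between $\chi_\ell(\alpha)$ and $C_0\chi_\ell(\alpha)$. We have not determined it exactly when $0<\chi_\ell(\alpha)<\infty$, and we have made no attempt to optimize $C_0$.

Our necessity statement concerns conclusions (2) and (3) of Theorem~\ref{thm:kam}. It cannot be extended to conclusion (1) alone for all lengths, since analytic one-frequency cocycles near constants are almost reducible for every irrational frequency \cite{Avi10}.

Finally, Lemma~\ref{lem:chain}(1) and the pigeonhole principle show that $\chi_\ell(\alpha)=0$ forces $\log Q_\ell(N)=o(N)$. Proposition~\ref{prop:brjuno} gives a converse for almost every $\alpha$, but only under a slightly stronger growth bound. By Corollary~\ref{cor:exact}, the remaining question is purely arithmetic.

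\begin{problem}
If $\log Q_\ell(N)=o(N)$, is $\chi_\ell(\alpha)=0$ for almost every $\alpha$?
\end{problem}

\end{document}
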